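# A one-pass proof of the noncommutative Gundy decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Gundy decomposition of Parcet and Randrianantoanina, including the $L_\infty$ bound on the good part. Their proof applies Cuculescu's construction twice. We use a single recursion, in which the good part helps to decide when to stop. It produces one decreasing sequence of projections and needs neither Krickeberg's decomposition nor a maximal inequality.

## 1. The theorem and its known proof

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. Let $(\mathcal M_n)_{n\ge1}$ be a filtration with trace-preserving conditional expectations $\mathsf E_n$. For a martingale $x=(x_n)_{n\ge1}$, write $x_0=0$, $dx_n=x_n-x_{n-1}$ and $\|x\|_p=\sup_n\|x_n\|_p$.

**Theorem A** (Parcet–Randrianantoanina [7]). *Let $x$ be an $L_1$-bounded martingale and let $\lambda>0$. There are $L_1$-martingales $\alpha,\beta,\gamma,\upsilon$ for the same filtration such that:*

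1. $x=\alpha+\beta+\gamma+\upsilon$;
2. $\|\alpha\|_1\le16\|x\|_1$, $\ \|\alpha\|_2^2\le192\lambda\|x\|_1$ *and* $\|\alpha\|_\infty\le12\lambda$;
3. $\sum_n\|d\beta_n\|_1\le4\|x\|_1$;
4. $\lambda\,\tau\big(\bigvee_n\operatorname{supp}|d\gamma_n|\big)\le6\|x\|_1$ *and* $\lambda\,\tau\big(\bigvee_n\operatorname{supp}|d\upsilon_n^*|\big)\le6\|x\|_1$.

In [7] the theorem is stated with an unspecified absolute constant.

### Previous work

Gundy [4] proved the commutative theorem with two stopping times. Burkholder [1] gave a simpler decomposition with one stopping time, at the price of the $L_\infty$ bound. This trade-off is discussed in [6, §1].

The proof in [7] follows Gundy. It reduces to positive martingales and forms their Cuculescu projections [3]. From these it builds an auxiliary martingale, proves that it is $L_1$-bounded, and applies to it a self-adjoint extension of Cuculescu's theorem.

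Simpler constructions with one sequence of projections appear in [7, Corollary 2.10], in Jiao–Randrianantoanina–Wu–Zhou [5], and in the Calderón–Zygmund decomposition of Cadilhac–Conde-Alonso–Parcet [2]. For general filtrations, these bound the good part in $L_2$ but not in $L_\infty$. To my knowledge, the argument in [7] has remained the simplest proof of the full theorem.

### What is new

We show that one sequence of projections gives the $L_\infty$ bound as well. For a projection $e$, write $e^\perp=1-e$.

**Theorem B.** *Let $x$ be a self-adjoint $L_1$-bounded martingale and let $\lambda>0$. There are projections $1=q_0\ge q_1\ge\cdots$, with $q_n\in\mathcal M_n$ for $n\ge1$, and martingales $\alpha,\beta$ such that*

$$q_{n-1}\,dx_n\,q_{n-1}=d\alpha_n+d\beta_n\qquad(n\ge1)$$

*and*

$$\|\alpha\|_\infty\le6\lambda,\qquad \|\alpha\|_1\le8\|x\|_1,\qquad \sum_n\|d\beta_n\|_1\le2\|x\|_1,\qquad \sup_n\lambda\tau(q_n^\perp)\le3\|x\|_1 .$$

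The idea is to build $\alpha$ and $(q_n)$ together, stopping as soon as either $x$ or $\alpha$ becomes large. The resulting $q_n$ need not commute with $q_{n-1}x_nq_{n-1}$. We therefore give up the commutation relation on which Cuculescu's construction and the estimates of [7] rest.

The total error this causes is at most $2\lambda\tau(q_n^\perp)$ in $L_1$. Stopping $\alpha$ at the higher level $4\lambda$ lets us absorb it.

### Tools

The proof uses only the following standard facts.

- Spectral calculus and Hölder's inequality.
- Each $\mathsf E_n$ is a positive $\mathcal M_n$-bimodule map, contractive on $L_1$ and $L_\infty$.
- $\tau(e\vee f)\le\tau(e)+\tau(f)$ for projections $e,f$.
- Chebyshev's inequality $t\,\tau\big(\chi_{(t,\infty)}(|a|)\big)\le\|a\|_1$.

## 2. The proof

### The recursion

Put $\mathsf E_0=0$, $q_0=1$ and $\alpha_0=\beta_0=r_0=0$. At time $n\ge1$, split $z_n=q_{n-1}x_nq_{n-1}$ into its large and small parts:

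$$p_n=\chi_{(\lambda,\infty)}(|z_n|),\qquad b_n=p_nz_n,\qquad g_n=z_n-b_n .$$

Center the two parts:

$$d\alpha_n=g_n-\mathsf E_{n-1}g_n,\qquad d\beta_n=b_n-\mathsf E_{n-1}b_n .$$

Then stop wherever $z_n$ or $\alpha_n$ is large:

$$r_n=\chi_{(4\lambda,\infty)}(|\alpha_n|),\qquad q_n=q_{n-1}\wedge p_n^\perp\wedge r_n^\perp .$$

By construction, $q_n\in\mathcal M_n$, and $\alpha,\beta$ are self-adjoint $L_1$-martingales with

$$d\alpha_n+d\beta_n=z_n-\mathsf E_{n-1}z_n=q_{n-1}\,dx_n\,q_{n-1}.$$

Spectral calculus gives

$$p_n\le q_{n-1},\qquad \lambda p_n\le|b_n|,\qquad g_n=q_{n-1}g_nq_{n-1},\qquad \|g_n\|_\infty\le\lambda .$$

### Proof of Theorem B

**Step 1: the large parts are summable.** Since $p_k\le q_{k-1}-q_k$, the $p_k$ are mutually orthogonal. For $k\le n$ we have $b_k=p_kx_kp_k=\mathsf E_k(p_kx_np_k)$. Writing $x_n=x_n^+-x_n^-$ gives $\|b_k\|_1\le\tau(p_k|x_n|)$. Summing over $k\le n$ and letting $n\to\infty$, we get

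$$\sum_k\|b_k\|_1\le\|x\|_1. \tag{1}$$

Hence $\sum_k\|d\beta_k\|_1\le2\|x\|_1$.

**Step 2: $\alpha$ is bounded.** We have $d\alpha_n=q_{n-1}\,d\alpha_n\,q_{n-1}$ and $q_{n-1}\le r_{n-1}^\perp$. So $\alpha_n$ is block diagonal with respect to $r_{n-1}$ and $r_{n-1}^\perp$:

$$\alpha_n=\alpha_{n-1}r_{n-1}\ \oplus\ \big(\alpha_{n-1}r_{n-1}^\perp+d\alpha_n\big).$$

The second block has norm at most $4\lambda+2\lambda$. By induction, $\|\alpha_n\|_\infty\le6\lambda$.

The first block contributes all of $r_{n-1}$ to the spectral projection $r_n$, so $r_{n-1}\le r_n$. Therefore $q_n^\perp=p_1\vee\dots\vee p_n\vee r_n$. By (1) and Chebyshev's inequality,

$$\lambda\tau(q_n^\perp)\le\sum_{k\le n}\lambda\tau(p_k)+\lambda\tau(r_n)\le\|x\|_1+\tfrac14\|\alpha_n\|_1. \tag{2}$$

**Step 3: absorption.** Since $q_kb_k=0$, we have $\mathsf E_kz_{k+1}=q_kz_kq_k=q_kg_kq_k$. Thus $\mathsf E_kg_{k+1}=q_kg_kq_k-\mathsf E_kb_{k+1}$, and the definition of $\alpha_n$ becomes

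$$\alpha_n=g_n+\sum_{k=1}^{n-1}\mathsf E_kb_{k+1}+\sum_{k=1}^{n-1}(g_k-q_kg_kq_k).$$

Here $\|g_n\|_1\le\|z_n\|_1\le\|x\|_1$, and the first sum has $L_1$-norm at most $\|x\|_1$ by (1). In the second sum,

$$g_k-q_kg_kq_k=(q_{k-1}-q_k)g_k+q_kg_k(q_{k-1}-q_k)$$

has $L_1$-norm at most $2\lambda\tau(q_{k-1}-q_k)$. Adding these bounds and using (2),

$$\|\alpha_n\|_1\le2\|x\|_1+2\lambda\tau(q_n^\perp)\le4\|x\|_1+\tfrac12\|\alpha_n\|_1 .$$

The norm $\|\alpha_n\|_1$ is finite, because $\alpha_n$ is a finite sum of elements of $L_1$. Hence $\|\alpha_n\|_1\le8\|x\|_1$, and (2) gives $\lambda\tau(q_n^\perp)\le3\|x\|_1$. ∎

### Proof of Theorem A

For self-adjoint $x$, take $\alpha,\beta,(q_n)$ from Theorem B and define the martingale differences

$$d\gamma_n=dx_n\,q_{n-1}^\perp,\qquad d\upsilon_n=q_{n-1}^\perp\,dx_n\,q_{n-1}.$$

Then $x=\alpha+\beta+\gamma+\upsilon$. The supports of all $|d\gamma_n|$ and $|d\upsilon_n^*|$ lie under $e=\bigvee_nq_n^\perp$. By normality of the trace, $\lambda\tau(e)\le3\|x\|_1$.

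In general, write $x=x'+ix''$ with $x',x''$ self-adjoint, so that $\|x'\|_1,\|x''\|_1\le\|x\|_1$. Decompose both parts and put $\alpha=\alpha'+i\alpha''$, and likewise for $\beta,\gamma,\upsilon$. The supports now lie under $e'\vee e''$, and each constant at most doubles. Finally, $\|\alpha\|_2^2\le\|\alpha\|_\infty\|\alpha\|_1$. ∎

## 3. Comparison with the original proof

| | Proof in [7] | Section 2 |
|---|---|---|
| Reduction | Four positive martingales, by Krickeberg's decomposition | Real and imaginary parts |
| Preliminary results | A self-adjoint Cuculescu theorem (Proposition 1.4); four estimates and an identity (Proposition 1.5) | None |
| Construction | Two successive Cuculescu sequences $(q_n)$ and $(\pi_n)$ | One recursion |
| Auxiliary martingale | Needed, with its own $L_1$ estimate | None |
| $d\alpha_n+d\beta_n$ | $\pi_{n-1}q_{n-1}\,dx_n\,q_{n-1}\pi_{n-1}$ | $q_{n-1}\,dx_n\,q_{n-1}$ |

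Both proofs use two thresholds. In [7] they are applied in separate passes, each with its own estimates. Here they define a single stopping rule, and Step 3 bounds $\|\alpha\|_1$ and the exceptional projection together.

Several ingredients come from earlier work. The spectral cut of $q_{n-1}x_nq_{n-1}$ is Cuculescu's [3]. Centering truncated values, rather than truncated increments, appears in [8] and [2]. The principle that a martingale with bounded increments stays bounded when stopped is used in [4] and [7]. The orthogonality argument of Step 1 and the formulas for $\gamma,\upsilon$ follow [7].

The new ingredients are the feedback of $\alpha_n$ into $q_n$ and the absorption that replaces Cuculescu's commutation relation.

## 4. Complement: smaller constants for positive martingales

This section is not needed for Theorem A. For positive $x$, the proof in [7] gives the constants $18,72,4$ in item 2, the constant $7$ in item 3, and $10$ in item 4. Our recursion improves all of them if meets of projections are replaced by products.

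**Proposition C.** *If $x$ is positive, Theorem A holds with $0\le\alpha_n\le2\lambda$, $\|\alpha\|_1\le\|x\|_1$, $\|\alpha\|_2^2\le2\lambda\|x\|_1$, and the constant $2$ in items 3 and 4.*

*Proof.* Put $w_0=1$ and $z_n=w_{n-1}x_nw_{n-1}^*\ge0$. Define $p_n,b_n,g_n,\alpha_n,\beta_n$ from $z_n$ as in Section 2, and set

$$r_n=\chi_{(\lambda,\infty)}(|\alpha_n|),\qquad w_n=r_n^\perp p_n^\perp w_{n-1}.$$

Then $d\alpha_n+d\beta_n=w_{n-1}\,dx_n\,w_{n-1}^*$ and

$$\mathsf E_nz_{n+1}=r_n^\perp g_nr_n^\perp. \tag{3}$$

Taking traces in (3) gives $\tau(b_n)\le\tau(z_n)-\tau(z_{n+1})$. So (1) holds, and $\sum_n\|d\beta_n\|_1\le2\|x\|_1$.

We claim that $\alpha_n\ge g_n$. For $n=1$ this is an equality. If it holds for $n$, then (3) gives

$$\mathsf E_ng_{n+1}\le r_n^\perp g_nr_n^\perp\le r_n^\perp\alpha_nr_n^\perp\le\alpha_n,$$

which is the claim for $n+1$. Thus $\alpha$ is a positive martingale, and $\|\alpha\|_1=\tau(g_1)\le\|x\|_1$.

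We also have $d\alpha_n=r_{n-1}^\perp\,d\alpha_n\,r_{n-1}^\perp\le\lambda r_{n-1}^\perp$. The block decomposition of Step 2 therefore gives $\alpha_n\le2\lambda$ and $r_{n-1}\le r_n$. The $L_2$ bound follows from Hölder's inequality.

Since the $r_n$ increase, the projection $e=\bigvee_n(p_n\vee r_n)$ satisfies

$$\lambda\tau(e)\le\sum_n\|b_n\|_1+\|\alpha\|_1\le2\|x\|_1 .$$

Put $d\gamma_n=dx_n(1-w_{n-1}^*)$ and $d\upsilon_n=(1-w_{n-1})\,dx_n\,w_{n-1}^*$. These are martingale differences, and $x=\alpha+\beta+\gamma+\upsilon$. Each $w_n^*$ is a product of projections that dominate $e^\perp$, so $w_n^*e^\perp=e^\perp$. Hence $d\gamma_ne^\perp=d\upsilon_n^*e^\perp=0$, which proves item 4. ∎
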